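\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{float}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Adap}{\mathsf{Adap}}
\newcommand{\NonAdap}{\mathsf{NonAdap}}
\newcommand{\pos}[1]{\left(#1\right)^{+}}

\title{The Adaptivity Gap of Stochastic Probing for $k$ Matroids Is $\Theta(k)$}
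\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic probing, a policy inspects some of a collection of independent random variables, subject to a constraint on what it may inspect, and earns a reward determined by the outcomes it has seen. The \emph{adaptivity gap} compares the best policy that reacts to these outcomes with the best policy that fixes its probes in advance.

We consider the reward that equals the maximum weight of a set of observed outcomes that is independent in each of $k$ matroids. Bradac, Singla and Zuzic \cite{BSZ19} placed the worst-case gap for this reward between $\Omega(\sqrt{k})$ and $O(k\log k)$. We improve both bounds and show that the answer is $\Theta(k)$. The upper bound is $k+1$ and holds for all $k$-matchoids. The lower bound holds for partition matroids, unit weights and Bernoulli variables.

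The lower bound rests on a $3$-uniform construction of Ruzsa--Szemer\'edi type. It uses the fact that three heavy-tailed random variables with fixed distributions can be coupled to have either of two constant sums. The upper bound is a comparison inequality for tangent sequences, and the constant $k+1$ in that inequality is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many optimization problems have inputs that are uncertain until they are tested, and only limited testing is possible. In a kidney exchange, for example, a medical test reveals whether a proposed exchange is viable and how good it is. After a bounded number of tests, the exchange carries out the best matching among the pairs it has tested. Stochastic probing is a general model for such problems \cite{GN13,AN16,GNS16,GNS17}.

An instance has a set of \emph{probes}, each with an independent random \emph{outcome} of known distribution. A \emph{probing constraint} lists the sequences of probes that may be performed. It may express a budget, a precedence relation or a limit on the distance travelled; we assume only that a prefix of an allowed sequence is allowed. When probing ends, the policy receives $f(S)$, where $S$ is the set of observed outcomes. Usually $f(S)$ is the optimum of a combinatorial problem restricted to $S$.

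An optimal policy is \emph{adaptive}: it is a decision tree, which can be exponentially large and whose probes must be made one after another. A \emph{non-adaptive} policy is a single allowed sequence, whose probes can be made in parallel. The ratio between the best expected rewards of the two classes is the \emph{adaptivity gap} \cite{DGV08}. When it is small, one can optimize over sequences instead of trees at little cost.

For monotone submodular $f$, the gap is understood. Gupta, Nagarajan and Singla \cite{GNS17} bounded it by $3$ for Bernoulli outcomes, and Bradac, Singla and Zuzic \cite{BSZ19} showed that its worst-case value is exactly $2$. This covers the maximum weight of an independent set in one matroid. It does not cover matchings or intersections of several matroids, whose weighted rank functions are not submodular.

For the intersection of $k$ matroids, the first bound under general probing constraints was polynomial in $k$ and logarithmic in the number of probes \cite{GNS16}. Bradac, Singla and Zuzic removed the dependence on the number of probes. They proved a bound of $O(k\log k)$, and of $2k$ for unit weights, for the larger class of $k$-extendible systems. They also found $k$-extendible systems with gap close to $k$. Expressing such an example by matroids, however, took about $k^2$ of them, so their lower bound for $k$ matroids is only $\Omega(\sqrt{k})$. To our knowledge, these have remained the best bounds. In this paper we close the gap between them.

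\subsection{Our Results}

A \emph{$k$-matchoid} is a collection of matroids with overlapping ground sets in which no element belongs to more than $k$ of the ground sets. A set is feasible if it is independent in all of the matroids. Intersections of $k$ matroids are $k$-matchoids, and so are matchings in hypergraphs with edges of size at most $k$. If $\cF$ is the family of feasible sets of outcomes and $w\ge0$ is a weight vector, the \emph{weighted rank function} is
\begin{equation}\label{eq:rank}
 f(S):=\max\{w(I): I\subseteq S,\ I\in\cF\}.
\end{equation}

Our first result is a linear lower bound.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every $k\ge1$, some probing instance whose reward is the unweighted rank function of an intersection of $k$ partition matroids has adaptivity gap at least $ck$. This remains true if every probe is a Bernoulli variable, that is, an element that is either active or absent.
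\end{theorem}

Our second result is a matching upper bound.

\begin{theorem}\label{thm:upper}
For every prefix-closed probing constraint, the adaptivity gap of the weighted rank function of a $k$-matchoid is at most $k+1$.
\end{theorem}

\begin{corollary}
The worst-case adaptivity gap is $\Theta(k)$ for intersections of $k$ matroids, for matchings in hypergraphs with edges of size at most $k$, and for $k$-matchoids. This holds with or without weights.
\end{corollary}

For $k=1$, Theorem~\ref{thm:upper} gives the factor $2$ of \cite{BSZ19}. For $k=2$ it bounds the gap by $3$ for maximum-weight matching in a general graph with random edge weights, which is the kidney exchange example. In Appendix~\ref{app:submodular} we replace $w(I)$ in \eqref{eq:rank} by any monotone submodular function and obtain the bound $(\sqrt{k}+1)^2$. So the gap is $\Theta(k)$ for those rewards too.

Theorem~\ref{thm:upper} follows from an inequality for \emph{tangent} sequences, which are pairs of sequences whose terms have the same conditional distributions given the past (Theorem~\ref{thm:tangent}). For one matroid of rank one, this is the classical comparison of maxima with constant $2$ \cite{Hit88}. We show in Appendix~\ref{app:tight} that its constant $k+1$ is optimal for every $k$. We do not determine the optimal constant for the adaptivity gap itself, and our value of $c$ is very small.

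The adaptivity gap should be distinguished from the competitive ratio in prophet inequalities, where a lower bound of $\Omega(k/\log k)$ for $k$ partition matroids was proved recently \cite{FPT26}. That bound concerns an algorithm that must select online. A non-adaptive probing policy selects offline, after seeing all of its outcomes.

\subsection{Our Techniques}

\paragraph{Our approach for the lower bound.}
As in \cite{GNS17,BSZ19}, the probes are the nodes of a tree of depth $n$, and a policy may probe one root--leaf path. The outcome at a node names one of its children. An adaptive policy follows these directions and can keep all $n$ outcomes. A non-adaptive policy almost always continues to a wrong child, and we want an outcome to conflict with everything below a wrong child.

With partition matroids, a conflict means that two outcomes use a common resource. To use only $O(n)$ matroids, we can afford only $O(1)$ resources for each pair of depths. These few resources must detect a wrong child with error probability polynomially small in $n$. The construction of Ruzsa--Szemer\'edi graphs by Fischer et al.~\cite{FLNRRS02} comes close. It encodes a vector as the difference of two lattice points and tests it with periodic slabs. We keep the slabs, but encode the vector as the sum of \emph{three} points. A known phenomenon for distributions without a mean \cite{Sim77,PRWW19} lets us do this with $O(1)$ bits per coordinate, and this removes the remaining loss.

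\paragraph{Our approach for the upper bound.}
We use the non-adaptive policy of \cite{GNS16,GNS17,BSZ19}, which follows a random path in the optimal decision tree. The analysis splits the weight of an outcome into one price for each of its matroids and a surplus that the matroids share. The prices of any feasible set total at most $k$ times the overall surplus. The same accounting gives the factor $k+1$ in the matchoid prophet inequality of MacRury, Nuti and Vondr\'ak \cite{MNV26}, where the prices are fixed in advance from known marginals. Our prices must be built as the path unfolds, so we use the local-ratio rule of Paz and Schwartzman \cite{PS17}, in the matroid form of Garg, Jordan and Svensson \cite{GJS21}.

It remains to find a feasible set whose weight is at least the overall surplus. For two matroids, \cite{GJS21} obtains it from a matroid kernel, and shows that the analogous kernel need not exist for three. We instead use an induction that contracts one element at a time and lowers the earlier surpluses fractionally.

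\section{Preliminaries}

\subsection{Basic Notation}

We write $[n]=\{1,\ldots,n\}$ and $\pos{z}=\max\{z,0\}$. For a set $S$ and an element $e$, we abbreviate $S\cup\{e\}$ to $S+e$ and $S\setminus\{e\}$ to $S-e$, and we put $w(S)=\sum_{e\in S}w(e)$. We use Hoeffding's inequality in the following form: a sum of $d$ independent uniform signs is at least $a\ge 0$ with probability at most $\exp(-a^2/(2d))$.

\subsection{Matroids and Matchoids}

All ground sets are finite. A matroid $\cM$ has rank function $r_\cM$ and closure operator $\cl_\cM$. If $g$ is not a loop, then the contraction $\cM/g$ satisfies, for every set $S$ not containing $g$,
\begin{equation}\label{eq:contraction}
 r_{\cM/g}(S)=r_\cM(S)-\one[g\in\cl_\cM(S)],
 \qquad
 \cl_{\cM/g}(S)=\cl_\cM(S+g)-g .
\end{equation}
In a \emph{partition matroid}, the ground set is divided into parts, and a set is independent if it has at most one element in each part.

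A $k$-matchoid on $N$ is given by matroids $\cM_a$ on ground sets $N_a\subseteq N$ such that the set $H(e):=\{a:e\in N_a\}$ has between $1$ and $k$ members for every $e\in N$. Its feasible family $\cF$ consists of the sets $I$ for which each $I\cap N_a$ is independent in $\cM_a$.

\subsection{The Probing Model}

We use the model of \cite{BSZ19}. There are finitely many probes. Each has its own finite set of possible outcomes, and $N$ is the disjoint union of these sets. Different probes have independent outcomes. The probing constraint is a prefix-closed family of sequences of distinct probes. We denote by $\Adap$ and $\NonAdap$ the largest expected rewards of adaptive and non-adaptive policies. Both are attained by deterministic policies, and the adaptivity gap is $\Adap/\NonAdap$.

The matchoid is defined on the outcomes. This includes the case of a matchoid on the probes with random weights: replace each probe by parallel copies, one for each possible weight. A \emph{Bernoulli} probe has an active outcome and an absent outcome, and the absent outcome contributes nothing to the reward.

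\begin{definition}
Let $\cG_0\subseteq\cdots\subseteq\cG_T$ be a filtration, and let $X_i,Y_i$ be $\cG_i$-measurable random variables with values in $N\cup\{\bot\}$. The sequences $(X_i)_{i\in[T]}$ and $(Y_i)_{i\in[T]}$ are \emph{tangent} if $X_i$ and $Y_i$ have the same conditional distribution given $\cG_{i-1}$, for every $i$. We write $X$ and $Y$ for the sets of elements of $N$ that occur in the two sequences.
\end{definition}

The next lemma restates the random-path argument of \cite{GNS17,BSZ19}.

\begin{lemma}\label{lem:reduction}
If $\E[f(X)]\le\alpha\,\E[f(Y)]$ for all tangent sequences, then $\Adap\le\alpha\cdot\NonAdap$.
\end{lemma}

\begin{proof}
Draw two independent outcomes for every probe, and run an optimal deterministic adaptive policy on the first draws. Let $X_i$ and $Y_i$ be the first and second draws of its $i$th probe, or $\bot$ if it has stopped. Let $\cG_i$ be generated by $X_1,Y_1,\ldots,X_i,Y_i$. The $i$th probe is determined by $\cG_{i-1}$, and neither of its draws has been revealed earlier. Hence the sequences are tangent, and $\E[f(X)]=\Adap$. The sequence of probes is allowed and is independent of the second draws. Conditioning on it gives $\E[f(Y)]\le\NonAdap$.
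\end{proof}

\section{Lower Bound: Outlining Our Approach}\label{sec:outline}

This section is informal. Section~\ref{sec:lower} contains the proofs and does not depend on it.

\paragraph{Pools and blocks.}
Each outcome is a bundle of resources, and a feasible set is a collection of disjoint bundles. Every node of the tree owns a pool $V$ of $O(n)$ resources. Its outcome is a random label $\lambda$, which claims a subset $S_\lambda\subseteq V$. Inside $V\setminus S_\lambda$ we set aside disjoint \emph{blocks} of constant size, one for each greater depth. Every outcome below the child $\lambda$ includes the block for its depth. A bundle thus has $O(n)$ resources from its own pool and $O(1)$ from the pool of each ancestor.

If a policy sees $\lambda$ and moves to the child $\lambda$, no resource in this pool is used twice. Suppose instead that it has committed to the child $\lambda$ and sees an independent label $\lambda'$. We want $S_{\lambda'}$ to meet every block of $\lambda$, except with probability $O(1/n)$. Then nearly every outcome conflicts with all deeper ones, and the expected reward is $O(1)$.

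\paragraph{Why random sets do not suffice.}
If $S_{\lambda'}$ is a uniformly random subset of $V$, it misses a block of size $t$ with probability $2^{-t}$. We would need $t$ of order $\log n$. To do better, the resources in a block must be arranged so that they are almost never all free at once, although they are all free under the correct label.

\paragraph{Testing a sum.}
Let the labels be vectors $\bu\in\{\pm1\}^d$, and attach an integer vector $\psi$ to each resource. A block for $\bu$ consists of resources whose vectors add up to $\bu$. Whether a label $\bu'$ claims a resource depends on the position of $\langle\psi,\bu'\rangle$ on a cycle of length $\Theta(d)$. Over a block, these inner products add up to $\langle\bu,\bu'\rangle$. This equals $d$ for the correct label, and for a random label it is below $d/2$ except with probability $e^{-\Omega(d)}$. A short arc of the cycle separates the two cases.

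\paragraph{Keeping the pool small.}
For every $\bu$, the blocks must cover a constant fraction of one fixed pool. If blocks are pairs of lattice points, it is natural to use a box that is nearly invariant under all the shifts $\bu$. Such a box has $d^{\Theta(d)}$ points, so the error $e^{-\Omega(d)}$ is not polynomially small in the size of the pool.

Triples behave differently. The identities
\[
 2^z+2^z-2^{z+1}=0
 \qquad\text{and}\qquad
 1+2^{z+1}-2^{z+1}=1
\]
can be randomized so that each term has the same distribution in both, with geometrically distributed exponents. A geometric variable takes two bits to describe on average. This gives a pool of size $2^{O(d)}$, and then a constant number of independent repetitions is enough.

\section{Lower Bound: Detailed Proofs}\label{sec:lower}

We begin with the encoding by three vectors. Sums whose expectations are not determined by the marginals were found by Simons \cite{Sim77}. For couplings with different constant sums, such as the pair used below, see Puccetti, Rigo, Wang and Wang \cite{PRWW19}.

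\begin{lemma}[Three shares]\label{lem:shares}
For every $d\ge4$, there are a set $\Sigma$ with $|\Sigma|\le16^d$ and maps $\psi_1,\psi_2,\psi_3:\Sigma\to\Z^d$ with the following property. For every $\bu\in\{\pm1\}^d$, there are at least $16^d/6$ triples $(\sigma_1,\sigma_2,\sigma_3)\in\Sigma^3$, no two of which agree in any position, such that
\begin{equation}\label{eq:shares}
 \psi_1(\sigma_1)+\psi_2(\sigma_2)+\psi_3(\sigma_3)=\bu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the binary strings of length $4d$ that contain at least $d$ ones. Each $\sigma\in\Sigma$ has a unique prefix of the form $0^{z_1}1\,0^{z_2}1\cdots0^{z_d}1$. For $j\in[d]$, define
\[
 \psi_1(\sigma)_j:=2\cdot2^{z_j}-1,\qquad
 \psi_2(\sigma)_j:=2\cdot2^{z_j},\qquad
 \psi_3(\sigma)_j:=-4\cdot2^{z_j}.
\]

Fix $\bu$. Let $Z_1,\ldots,Z_d$ be independent, with $\bP[Z_j=z]=2^{-z-1}$ for $z=0,1,2,\ldots$. Using independent fair coins in the second case, put
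\[
 (Z_{1,j},Z_{2,j},Z_{3,j}):=
 \begin{cases}
  (Z_j,Z_j,Z_j) & \text{if }u_j=-1,\\
  (0,Z_j+1,Z_j)\ \text{ or }\ (Z_j+1,0,Z_j) & \text{if }u_j=+1 .
 \end{cases}
\]
In every case,
\begin{equation}\label{eq:coordinate}
 (2\cdot2^{Z_{1,j}}-1)+2\cdot2^{Z_{2,j}}-4\cdot2^{Z_{3,j}}=u_j .
\end{equation}
A variable that equals $0$ with probability $1/2$ and equals $Z_j+1$ otherwise has the distribution of $Z_j$. Hence, for each fixed $s\in[3]$, the variables $Z_{s,1},\ldots,Z_{s,d}$ are independent and have this geometric distribution.

For each $s$, write down $0^{Z_{s,1}}1\cdots0^{Z_{s,d}}1$ and continue with independent fair bits. The result is a sequence of independent fair bits. Let $\sigma_s$ be its first $4d$ bits, so that $\sigma_s$ is uniform on $\{0,1\}^{4d}$. By Hoeffding's inequality, $\bP[\sigma_s\notin\Sigma]\le e^{-d/2}$. All three strings therefore lie in $\Sigma$ with probability at least $1-3e^{-2}>1/2$. When they do, \eqref{eq:coordinate} shows that they satisfy \eqref{eq:shares}.

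Take a maximal family of solutions of \eqref{eq:shares} in which no two agree in any position, and let $\mu$ be its size. Every solution agrees with a member of the family in some position. Our random triple does so with probability at most $3\mu/16^d$, since each of its strings is uniform. Thus $3\mu/16^d\ge1/2$.
\end{proof}

Next we turn these triples into blocks.

\begin{definition}
An \emph{$(m,t,\varepsilon)$-blocking system} on a finite set $V$ consists of a finite nonempty set $\Lambda$ of labels and, for each $\lambda\in\Lambda$, a set $S_\lambda\subseteq V$ and $m$ pairwise disjoint $t$-element subsets of $V\setminus S_\lambda$, called the \emph{blocks of $\lambda$}. We say that $\lambda'$ \emph{evades} $\lambda$ if $S_{\lambda'}$ is disjoint from at least one block of $\lambda$. We require that each label be evaded by at most $\varepsilon|\Lambda|$ labels.
\end{definition}

\begin{lemma}[Blocks of size three]\label{lem:layer}
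For every integer $L\ge1$, there is an integer $m_0$ with $1\le m_0\le2^{50L}$ and an $(m_0,3,4^{-L})$-blocking system on a set of size at most $648m_0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:shares} with $d=12L$. Put
\[
 \mu:=\lceil16^d/6\rceil,\qquad m_0:=L\mu,\qquad
 V:=[3]\times\Sigma\times\Z_{36L},\qquad \Lambda:=\{\pm1\}^d .
\]
Then $m_0\le L2^{48L}\le2^{50L}$ and $|V|\le108L\cdot16^d\le648m_0$.

The \emph{phase} of $(s,\sigma,y)\in V$ under a label $\bu$ is $\langle\psi_s(\sigma),\bu\rangle+y\in\Z_{36L}$. Let $J\subseteq\Z_{36L}$ consist of the residues of $-2L,\ldots,L$. Define $S_\bu$ as the set of members of $V$ whose phase under $\bu$ is not in $J$.

Fix $\bu$ and take $\mu$ of the triples given by Lemma~\ref{lem:shares}. For each such triple and each $\delta\in[L]$, let $(\delta_1,\delta_2,\delta_3)=(\delta,\delta,-2\delta)$ and form the block
\[
 \bigl\{\bigl(s,\ \sigma_s,\ \delta_s-\langle\psi_s(\sigma_s),\bu\rangle\bigr):s\in[3]\bigr\}.
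\]
Blocks from different triples use different strings in every position. Blocks from the same triple use different residues in every position. So we have $m_0$ disjoint blocks. The phases of a block under $\bu$ are $\delta_1,\delta_2,\delta_3\in J$, so the block is disjoint from $S_\bu$.

Suppose that this block is also disjoint from $S_{\bu'}$. Its three phases under $\bu'$ lie in $J$, so their sum is congruent to an integer in $[-6L,3L]$. By \eqref{eq:shares}, their sum is also congruent to
\[
 \langle\bu,\bu'\rangle-\langle\bu,\bu\rangle=\langle\bu,\bu'\rangle-12L\in[-24L,0].
\]
Distinct integers in $[-24L,3L]$ are distinct modulo $36L$. Hence $\langle\bu,\bu'\rangle\ge6L=d/2$. This condition does not depend on the block, so it holds for every $\bu'$ that evades $\bu$. By Hoeffding's inequality, the fraction of such labels is at most $e^{-d/8}=e^{-3L/2}\le4^{-L}$.
\end{proof}

\begin{proposition}[Blocking with linearly many resources]\label{prop:blocking}
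Let $t=150$ and $C=64800$. For every integer $m\ge2^{50}$, there is an $(m,t,1/m)$-blocking system on a set of size at most $Cm$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:layer} with $L=\lfloor(\log_2m)/50\rfloor$. Then $m_0\le m$. Also $L\ge(\log_2m)/100$, so $4^{-L}\le m^{-1/50}$.

Take $\lceil m/m_0\rceil\le2m/m_0$ disjoint copies of this system, all driven by the \emph{same} label, and keep $m$ blocks for each label. A label that evades $\lambda$ in the new system also evades it in the old one. We obtain an $(m,3,m^{-1/50})$-blocking system on at most $1296m$ resources.

Now take $50$ disjoint copies of this second system, driven by \emph{separate} labels. A label is a tuple $(\lambda_1,\ldots,\lambda_{50})$. Its set is the union of the sets $S_{\lambda_\ell}$ in the respective copies, and its $j$th block is the union of their $j$th blocks. One tuple can evade another only if it does so in all $50$ coordinates. For a uniform tuple, this has probability at most $1/m$.
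\end{proof}

\subsection{The Instance}

Let $t$ and $C$ be as in Proposition~\ref{prop:blocking}, and put
\[
 n:=\left\lfloor\frac{k}{C(t+1)+t}\right\rfloor,\qquad m:=(t+1)n .
\]
Assume that $k$ is large enough that $m\ge2^{50}$. Fix an $(m,t,1/m)$-blocking system with labels $\Lambda$ on a set $V$ with $|V|\le Cm$. By the choice of $n$,
\begin{equation}\label{eq:colors}
 |V|+tn\le k .
\end{equation}

\paragraph{The tree.}
For $i\in[n]$, the nodes at depth $i$ are the sequences $h=(\lambda_1,\ldots,\lambda_{i-1})\in\Lambda^{i-1}$. The ancestor of $h$ at depth $s\le i$ is $h_s=(\lambda_1,\ldots,\lambda_{s-1})$. Each node $h$ has a private copy $V_h$ of $V$, and $S_{h,\lambda}$ denotes the copy of $S_\lambda$ in it.

\paragraph{Assigning blocks and colors.}
We give every resource a color in $[k]$. Also, for each node $h$ at depth $i$, each label $\lambda$ and each depth $j$ with $i<j\le n$, we choose a block $B(h,\lambda,j)\subseteq V_h$ of $\lambda$. For $h=(\lambda_1,\ldots,\lambda_{i-1})$ and $j\ge i$, let
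\[
 R(h,j):=\bigcup_{s<i}B(h_s,\lambda_s,j)
\]
be the resources that the proper ancestors of $h$ have reserved for depth $j$. This set has at most $t(n-1)$ members. We work from the root downward and maintain that the members of each $R(h,j)$ have distinct colors.

At a node $h$ of depth $i$, first color $V_h$ with distinct colors that do not occur on $R(h,i)$. This is possible by \eqref{eq:colors}. Then, separately for each $\lambda$, go through $j=i+1,\ldots,n$. Choose $B(h,\lambda,j)$ to be a block of $\lambda$ that has not been chosen for a smaller $j$ and that shares no color with $R(h,j)$. The first requirement excludes fewer than $n$ blocks. The second excludes at most $t(n-1)$, because the blocks of $\lambda$ are disjoint and $V_h$ has distinct colors. Since $m=(t+1)n$, a choice exists. The second requirement preserves the invariant at the child $(h,\lambda)$.

\paragraph{Outcomes and matroids.}
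Each node $h$ is a probe. Its outcome is $(h,\lambda)$, where $\lambda$ is uniform in $\Lambda$. If $h$ has depth $i$, this outcome has weight $1$ and bundle
\[
 E(h,\lambda):=S_{h,\lambda}\cup R(h,i).
\]
A bundle contains at most one resource of each color. So each color defines a partition matroid on the outcomes: a resource of that color gives the part consisting of the outcomes whose bundles contain it, and each remaining outcome forms a part by itself. A set of outcomes is independent in all $k$ matroids exactly when its bundles are pairwise disjoint.

A sequence of distinct probes is allowed if its nodes lie on a common root--leaf path.

\begin{lemma}\label{lem:conflicts}
Let $\lambda_1,\ldots,\lambda_n\in\Lambda$, and let $h_i=(\lambda_1,\ldots,\lambda_{i-1})$ for $i\in[n]$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
 \item The bundles $E(h_i,\lambda_i)$, $i\in[n]$, are pairwise disjoint.
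 \item If $i<j$ and $\lambda'$ does not evade $\lambda_i$, then $E(h_i,\lambda')$ meets $E(h_j,\lambda'')$ for every $\lambda''\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), consider one pool $V_{h_s}$. The bundle $E(h_i,\lambda_i)$ meets it in the empty set if $i<s$, in $S_{h_s,\lambda_s}$ if $i=s$, and in $B(h_s,\lambda_s,i)$ if $i>s$. The last sets are distinct blocks of $\lambda_s$. Hence all these intersections are pairwise disjoint.

For (ii), the set $S_{h_i,\lambda'}$ meets every block of $\lambda_i$ in $V_{h_i}$. In particular it meets $B(h_i,\lambda_i,j)$, which is contained in $R(h_j,j)\subseteq E(h_j,\lambda'')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The adaptivity gap is always at least $1$, so it suffices to treat large $k$. Consider the adaptive policy that starts at the root and, after seeing $(h,\lambda)$, probes the child $(h,\lambda)$. By Lemma~\ref{lem:conflicts}(i), it earns $n$.

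Since the reward is monotone, we may assume that a non-adaptive policy probes a full path $h_1,\ldots,h_n$, where $h_n=(\lambda_1,\ldots,\lambda_{n-1})$. Call an outcome $(h_i,\lambda')$ with $i<n$ \emph{evasive} if $\lambda'$ evades $\lambda_i$. The expected number of evasive outcomes observed is at most $n/m\le1$. By Lemma~\ref{lem:conflicts}(ii), every member of a feasible set of observed outcomes is evasive, except possibly the deepest. Thus $\NonAdap\le2$, and the gap is at least $n/2=\Omega(k)$.

For the Bernoulli version, make each pair $(h,\lambda)$ a probe that is active with probability $1/|\Lambda|$, with the same bundle as before. Again allow any sequence of distinct probes whose nodes lie on a common root--leaf path. The adaptive policy probes all $|\Lambda|$ pairs at its current node. If one is active, it keeps one such pair and moves to the corresponding child. Otherwise it moves to any child. By Lemma~\ref{lem:conflicts}(i), it earns at least $(1-1/e)n$ in expectation.

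On a fixed path, the expected number of active evasive pairs is again at most $n/m\le1$. All non-evasive members of a feasible set belong to its deepest node. If that node $h_i$ has depth $i\ge2$, it contributes only one member, because all its bundles contain the nonempty set $R(h_i,i)$. At the root, the expected number of active pairs is $1$. Hence $\NonAdap\le3$, and the gap is again $\Omega(k)$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Let $\cM$ be a matroid, and let $\omega$ assign a nonnegative \emph{height} to each of its elements. For $y>0$, let $U_y=\{e:\omega(e)\ge y\}$. Define the \emph{price} of an element and the \emph{area} of $\omega$ by
\[
 \pi_\cM(e;\omega):=\int_0^\infty\one[e\in\cl_\cM(U_y)]\,dy,
 \qquad
 A_\cM(\omega):=\int_0^\infty r_\cM(U_y)\,dy .
\]
The area is finite. The price is infinite exactly for loops, and we interpret $\pos{z-\infty}$ as $0$.

\begin{lemma}[Prices and areas]\label{lem:prices}
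The following statements hold.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
 \item $\pi_\cM(e;\omega)$ is nondecreasing in $\omega$ and is at least $\omega(e)$.
 \item If $O$ is independent, then $\sum_{e\in O}\pi_\cM(e;\omega)\le A_\cM(\omega)$.
 \item If $\omega(e)=0$, then raising the height of $e$ to $z$ increases the area by $\pos{z-\pi_\cM(e;\omega)}$.
 \item If $g$ is not a loop and $\omega(g)=0$, then $A_{\cM/g}(\omega)=A_\cM(\omega)-\pi_\cM(g;\omega)$, and $\pi_{\cM/g}(e;\omega)\ge\pi_\cM(e;\omega)$ for all $e\ne g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because closure is monotone and $U_y\subseteq\cl_\cM(U_y)$. For (ii), integrate the inequality $|O\cap\cl_\cM(U_y)|\le r_\cM(U_y)$. For (iii), the sets $U_y$ shrink as $y$ grows, so $U_y$ spans $e$ for $y<\pi_\cM(e;\omega)$ and does not span it for $y>\pi_\cM(e;\omega)$. The change increases the rank of $U_y$ by one exactly when $y\le z$ and $U_y$ did not span $e$. Part (iv) follows by integrating \eqref{eq:contraction}.
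\end{proof}

Fix a $k$-matchoid and weights $w\ge0$. The following procedure, which is the rule of \cite{GJS21} applied to a matchoid, is used only in the analysis.

\begin{algorithm}[H]
\caption{Prices and surpluses for a sequence $Y_1,\ldots,Y_T$}\label{alg:prices}
\begin{algorithmic}[1]
\State $\omega_a\gets0$ for every matroid $\cM_a$, and $P\gets0$
\For{$i=1,\ldots,T$ with $Y_i\ne\bot$}
 \State $e\gets Y_i$, and $t_a\gets\pi_{\cM_a}(e;\omega_a)$ for each $a\in H(e)$
 \State $p\gets w(e)-\sum_{a\in H(e)}t_a$
 \If{$p>0$}
  \State Record $e$ with surplus $p$, and set $P\gets P+p$
  \State $\omega_a(e)\gets t_a+p$ for each $a\in H(e)$
 \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

After $e$ is recorded, its prices add up to at least $w(e)$ at all later times, by Lemma~\ref{lem:prices}(i). So no element is recorded twice. By Lemma~\ref{lem:prices}(iii), recording $e$ increases the area by exactly $p$ in each of at most $k$ matroids. The final heights therefore satisfy
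\begin{equation}\label{eq:budget}
 \sum_aA_{\cM_a}(\omega_a)\le kP .
\end{equation}

\subsection{An Extraction Lemma for Matchoids}

We show that the recorded elements contain a feasible set of weight at least $P$. For the induction, we weaken the equalities in Algorithm~\ref{alg:prices} to inequalities.

\begin{lemma}[Extraction]\label{lem:extraction}
Let $e_1,\ldots,e_s$ be distinct elements of a matchoid, with values $v_i\ge0$, surpluses $p_i\ge0$, and heights $\omega_a(e_i)\ge0$ for $a\in H(e_i)$. Let $\omega_a^{<i}$ agree with $\omega_a$ on $\{e_1,\ldots,e_{i-1}\}\cap N_a$ and vanish elsewhere, and put $t_{a,i}:=\pi_{\cM_a}(e_i;\omega_a^{<i})$. Suppose that every $i$ with $p_i>0$ satisfies
\begin{align}
 \omega_a(e_i)&\ge t_{a,i}+p_i\qquad\text{for all }a\in H(e_i),\label{eq:height}\\
 v_i&\ge p_i+\sum_{a\in H(e_i)}t_{a,i}.\label{eq:value}
\end{align}
Then there is a feasible set $I\subseteq\{e_1,\ldots,e_s\}$ with $\sum_{i:e_i\in I}v_i\ge\sum_{i=1}^sp_i$.
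\end{lemma}

\begin{proof}
We use induction on $s$, over all matchoids. The case $s=0$ is trivial, and if $p_s=0$ we drop $e_s$. So assume $p_s>0$. By \eqref{eq:height}, the prices $t_{a,s}$ are finite, so $e_s$ is not a loop in any matroid.

Contract $e_s$ in each matroid that contains it, and keep the heights of $e_1,\ldots,e_{s-1}$. Let $t'_{a,i}$ be the prices defined as above in the contracted matchoid. By Lemma~\ref{lem:prices}(iv), $t'_{a,i}\ge t_{a,i}$. For $i<s$ and $a\in H(e_i)$, put
\[
 \delta_{a,i}:=\pos{\omega_a(e_i)-t_{a,i}}-\pos{\omega_a(e_i)-t'_{a,i}}\ge0 .
\]
This is zero if $a\notin H(e_s)$. If $a\in H(e_s)$, raise the heights of $e_1,\ldots,e_{s-1}$ from zero one at a time, in both $\cM_a$ and $\cM_a/e_s$. Parts (iii) and (iv) of Lemma~\ref{lem:prices} give
\begin{equation}\label{eq:loss}
 \sum_{i<s:\,a\in H(e_i)}\delta_{a,i}
 =A_{\cM_a}(\omega_a^{<s})-A_{\cM_a/e_s}(\omega_a^{<s})
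 =t_{a,s}.
\end{equation}

Define new surpluses
\[
 p'_i:=\Bigl(p_i-\sum_{a\in H(e_i)}\delta_{a,i}\Bigr)^+\qquad(i<s).
\]
We check the hypotheses for the contracted matchoid. Suppose that $p'_i>0$, and let $a\in H(e_i)$. Then $\delta_{a,i}<p_i\le\omega_a(e_i)-t_{a,i}$. So the second positive part in the definition of $\delta_{a,i}$ is nonzero, and $\delta_{a,i}=t'_{a,i}-t_{a,i}$. It follows that
\[
 \omega_a(e_i)-t'_{a,i}\ge p_i-\delta_{a,i}\ge p'_i,
 \qquad
 p'_i+\sum_{a\in H(e_i)}t'_{a,i}=p_i+\sum_{a\in H(e_i)}t_{a,i}\le v_i .
\]

By induction, the contracted matchoid has a feasible set $I'\subseteq\{e_1,\ldots,e_{s-1}\}$ of value at least $\sum_{i<s}p'_i$. The set $I'+e_s$ is feasible in the original matchoid. By \eqref{eq:loss} and \eqref{eq:value}, its value is at least
\[
 v_s+\sum_{i<s}p_i-\sum_{a\in H(e_s)}t_{a,s}\ge\sum_{i\le s}p_i .\qedhere
\]
\end{proof}

\subsection{Comparing Tangent Sequences}

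\begin{theorem}\label{thm:tangent}
Let $f$ be the weighted rank function of a $k$-matchoid. All tangent sequences satisfy
\[
 \E[f(X)]\le(k+1)\,\E[f(Y)] .
\]
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:prices} on $Y_1,\ldots,Y_T$. The recorded elements, in order and with their weights as values, satisfy \eqref{eq:height} and \eqref{eq:value} with equality. By Lemma~\ref{lem:extraction},
\begin{equation}\label{eq:extract}
 P\le f(Y).
\end{equation}

Let $\tau_i(e):=\sum_{a\in H(e)}\pi_{\cM_a}(e;\omega_a)$, computed with the heights just before step $i$. Let $\tau_{T+1}$ be the same function for the final heights. For any feasible set $O$, Lemma~\ref{lem:prices}(ii) and \eqref{eq:budget} give
\begin{equation}\label{eq:total-price}
 \sum_{e\in O}\tau_{T+1}(e)
 =\sum_a\sum_{e\in O\cap N_a}\pi_{\cM_a}(e;\omega_a)\le kP .
\end{equation}

Put $q_i(e):=\pos{w(e)-\tau_i(e)}$ and $q_i(\bot):=0$. Then $P=\sum_iq_i(Y_i)$. The function $q_i$ is determined by $Y_1,\ldots,Y_{i-1}$, and hence by $\cG_{i-1}$. Since the sequences are tangent,
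\begin{equation}\label{eq:symmetry}
 \E\Bigl[\sum_iq_i(X_i)\Bigr]=\E[P].
\end{equation}

Let $O\subseteq X$ be a feasible set of weight $f(X)$. Each $e\in O$ equals $X_i$ for some $i$, and different elements have different indices. Since prices only increase,
\[
 w(e)\le q_i(X_i)+\tau_i(e)\le q_i(X_i)+\tau_{T+1}(e).
\]
Summing over $O$ and using \eqref{eq:total-price} gives $f(X)\le\sum_iq_i(X_i)+kP$. Take expectations, and apply \eqref{eq:symmetry} and \eqref{eq:extract}.
\end{proof}

Theorem~\ref{thm:upper} now follows from Lemma~\ref{lem:reduction}.

\section{Conclusion}

The worst-case adaptivity gap for the weighted rank function of $k$ matroids is linear in $k$. It is at most $k+1$ for every $k$-matchoid, and it is $\Omega(k)$ already for unweighted partition matroids with Bernoulli probes.

The leading constant is still unknown. Proposition~\ref{prop:tight} below shows that a bound better than $k+1$ for matchoids would have to use more than tangency, for instance that the outcomes seen by a non-adaptive policy are independent once its path is fixed. Our hard instances also have exponentially many probes and a probing constraint given by a tree. It would be interesting to know how large the gap can be on instances of size polynomial in $k$.

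\section{AI Disclosure}

The proofs and the text of this paper were produced by an AI model, Claude.

\appendix

\section{Submodular Objectives}\label{app:submodular}

We extend the upper bound by using marginal values and a multiplicative threshold, as Levin and Wajc \cite{LW21} do for streaming matchings.

\begin{theorem}
Let $\cF$ be the feasible family of a $k$-matchoid on $N$, and let $F$ be a monotone submodular function on $N$ with $F(\varnothing)=0$. For the reward $f(S):=\max\{F(I):I\subseteq S,\ I\in\cF\}$ and any prefix-closed probing constraint, the adaptivity gap is at most $(\sqrt k+1)^2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, it suffices to compare tangent sequences. Put $\beta=1/\sqrt k\le1$, and modify Algorithm~\ref{alg:prices} as follows. Let $K_i$ be the set recorded before step $i$, let $v_i(e):=F(K_i+e)-F(K_i)$, and let $\tau_i(e)$ be the total price as before. Record $e=Y_i$ if $v_i(e)>(1+\beta)\tau_i(e)$. In that case its surplus is $p=v_i(e)-\tau_i(e)$, and the heights and $P$ are updated as before.

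An element that is already recorded has marginal value zero, so it is not recorded again. Inequalities \eqref{eq:budget} and \eqref{eq:total-price} still hold. Apply Lemma~\ref{lem:extraction}, giving each recorded element its marginal value at the time it was recorded. We get a feasible set $I\subseteq Y$ whose values add up to at least $P$. By submodularity, $F(I)$ is at least this sum. Hence $P\le f(Y)$.

Let $K=K_{T+1}$, and put $q_i(e):=\pos{v_i(e)-(1+\beta)\tau_i(e)}$ and $q_i(\bot):=0$. If $e=X_i$, then
\[
 F(K+e)-F(K)\le v_i(e)\le q_i(X_i)+(1+\beta)\tau_{T+1}(e).
\]
For every feasible $O\subseteq X$, monotonicity, submodularity and \eqref{eq:total-price} therefore give
\[
 F(O)\le F(K)+\sum_{e\in O}\bigl(F(K+e)-F(K)\bigr)
 \le F(K)+\sum_iq_i(X_i)+(1+\beta)kP .
\]
Since the sequences are tangent, we may replace $q_i(X_i)$ by $q_i(Y_i)$ in expectation.

Only recorded elements contribute to $F(K)+\sum_iq_i(Y_i)$. One with marginal value $v$, total price $\tau$ and surplus $p=v-\tau$ has $\tau\le p/\beta$, so its contribution is
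\[
 2v-(1+\beta)\tau=2p+(1-\beta)\tau\le(1+1/\beta)\,p .
\]
We conclude that
\[
 \E[f(X)]\le\bigl(1+1/\beta+(1+\beta)k\bigr)\E[P]\le(\sqrt k+1)^2\,\E[f(Y)].\qedhere
\]
\end{proof}

\section{Tightness for Tangent Sequences}\label{app:tight}

\begin{proposition}\label{prop:tight}
For every $k\ge1$, the constant $k+1$ in Theorem~\ref{thm:tangent} cannot be reduced, even for unweighted matchings in $k$-uniform hypergraphs with parallel edges allowed.
\end{proposition}

\begin{proof}
Let $x_i,y_i$, for $i\in[k+1]$, be independent and uniform in $[q]$, and let $\cG_i$ be generated by $x_1,y_1,\ldots,x_i,y_i$. The vertices are the triples $(i,j,z)$ with $1\le i<j\le k+1$ and $z\in[q]$. For $z\in[q]$, define the $k$-element edge
\[
 E_i(z):=\{(s,i,y_s):s<i\}\cup\{(i,j,z):j>i\},
\]
treating edges with different indices $i$ as different elements. Put $X_i=E_i(x_i)$ and $Y_i=E_i(y_i)$. These sequences are tangent.

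For $i<j$, the edges $Y_i$ and $Y_j$ share the vertex $(i,j,y_i)$. So $f(Y)=1$. The edges $X_i$ and $X_j$ meet only if $x_i=y_i$. Discarding each $X_i$ with $i\le k$ and $x_i=y_i$ leaves a matching, so $\E[f(X)]\ge k+1-k/q$. Now let $q\to\infty$.
\end{proof}

\end{document}
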